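# A Short Proof of the Minimum Regret in Bayesian Persuasion with Monotonic Utilities

Claude

*Autonomous unpublished manuscript*

## Abstract

A Sender wants a Receiver to adopt, and knows only that his utility from adoption is non-decreasing in the state of nature. Babichenko, Talgam-Cohen, Xu and Zabarnyi determined her minimum regret for every prior. It equals $-a\ln a$, where $a$ is the larger of $1/e$ and the prior probability of the highest state. Their proof solves an auxiliary zero-sum game in two regimes, and then uses concavification to transfer the solution to arbitrary signaling schemes.

We prove the full theorem directly from Bayes' rule, with one elementary integral for each bound. The proof needs no auxiliary game, no concavification and no description of Sender's best replies, and it handles both regimes at once. The same argument gives the exact adversarial approximation ratio.

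## 1 Introduction

**Persuading an unknown Receiver.** In Bayesian persuasion [6], Sender commits to a way of disclosing information about the state in order to influence Receiver's action. Her best scheme depends on his utility. If she must choose without knowing that utility, her *regret* is her worst-case loss relative to a Sender who knows it.

Babichenko, Talgam-Cohen, Xu and Zabarnyi [2] study this loss for a Receiver who either adopts or rejects. Their main theorem computes the minimum regret when Sender knows how Receiver ranks the states. It never exceeds $1/e$, however many states there are.

**The existing proof.** The only earlier proof we know is the one in [2, Appendix C]. It has four steps.

1. It cites the optimality of threshold schemes for a known utility [8].
2. It defines a game in which Sender and an adversary choose thresholds. An equilibrium is verified for each of two regimes, using six payoff computations in total.
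3. It reduces Sender's problem against the equilibrium adversary to a problem with two states.
4. In each regime, it computes and concavifies Sender's expected utility, to show that some threshold scheme is a best reply among all schemes.

### 1.1 Our Results

We give a short, self-contained proof of the regret formula [2, Theorem 3.6], stated below as Theorem 3.1. It covers every number of states, every prior and all signaling schemes, and it exhibits an optimal scheme. Changing two parameters also proves the approximation formula [2, Theorem 4.2], stated below as Theorem 4.1. Both statements belong to [2]; our contribution is the argument.

### 1.2 Techniques and Organization

For the lower bound, consider a Receiver who adopts when the posterior probability of the highest state reaches a cutoff $t$. Integrated over all cutoffs, the adoption probability is *the same for every scheme*: it is the prior probability of that state. So there is no need to optimize over schemes. This removes steps 3 and 4, along with the adversary's half of step 2.

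For the upper bound, we use a scheme whose numerical signals have density $1$ on $[a,1]$. If any scheme persuades Receiver with probability $v$, then all our signals up to $v$ persuade him. Their contribution to Sender's utility is therefore the length of an interval. This comparison, which takes one inequality, replaces step 1 and the rest of step 2.

Section 2 fixes notation and Section 3 contains the whole proof. Section 4 and Appendix A treat the approximation ratio.

### 1.3 Additional Related Work

Pooling the highest states is the greedy policy of Renault, Solan and Vieille [8], and our comparison step is the standard reason that this policy works. The pooled posteriors we use, their weights and the hard family of utilities all appear in [2] under other parameterizations. Feng, Ho, Tang and Wei [5] also index schemes by their pooled mass, in a model with a boundedly rational Receiver.

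The auxiliary game of [2] is a form of the minimax-regret pricing game of Bergemann and Schlag [3, 4], where the value $1/e$ and the density $1/y$ arose earlier. Arieli, Babichenko, Madmon and Tennenholtz [1] generalize that game to study price discrimination, and their lower bound again uses concavification. Playing a uniform distribution against an opponent whose mean is fixed is a familiar device. See Myerson [7] and, for maxmin persuasion, Sapiro-Gheiler [9].

## 2 Our Setting

**States and signals.** The state is drawn from $\{1,\dots,n\}$ according to a known prior $\mu$. As in [2], every $\mu_i$ is positive. A *signaling scheme* $\pi$ assigns to each state a distribution over a finite or infinite set of signals. Receiver sees the signal and forms a posterior $p$, which is a random vector with $\mathbb E[p]=\mu$.

We use Bayes' rule in the following form. Let $q$ be a distribution over states. If a signal is sent in each state $i$ with probability $c\,q_i/\mu_i$, then its overall probability is $c$ and its posterior is $q$. The same holds with densities in place of probabilities.

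**Utilities.** Receiver gets $w_i$ from adopting in state $i$, and $0$ from rejecting. He adopts exactly when $w\cdot p\ge0$. His utility is *monotonic* if $w_1\le\dots\le w_n$. Sender's utility and its optimal value are
$$u(\pi,w):=\Pr[w\cdot p\ge 0],\qquad u^*(w):=\sup_\pi u(\pi,w).$$

**Regret.** Define
$$\mathrm{Reg}(\pi):=\sup_{w\text{ monotonic}}\{u^*(w)-u(\pi,w)\},\qquad \mathrm{Reg}_{\mathrm{MON}}:=\inf_\pi \mathrm{Reg}(\pi).$$

**Pooling the highest states.** For $y\in(0,1]$, let $q^y$ be the prior conditioned on its top mass $y$, splitting a state if necessary. Formally, $q^y$ is the distribution with tail sums
$$\sum_{j\ge i}q^y_j=\min\Big\{1,\ \frac1y\sum_{j\ge i}\mu_j\Big\},\qquad i=1,\dots,n+1. \tag{1}$$
Subtracting consecutive tail sums gives
$$0\le q^y_i\le \mu_i/y. \tag{2}$$

## 3 Regret Minimization

**Theorem 3.1** ([2, Theorem 3.6]). *Let $n\ge1$ and let $\mu$ be any prior. Then*
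$$\mathrm{Reg}_{\mathrm{MON}}=\begin{cases}1/e&\text{if }\mu_n\le 1/e,\\ -\mu_n\ln\mu_n&\text{if }\mu_n>1/e.\end{cases}$$

*Proof idea of Theorem 3.1.* Both sides randomize uniformly. The adversary draws a uniform cutoff, against which no scheme beats revealing nothing. Sender spreads her posteriors uniformly along the family $q^y$, and reveals the state with whatever probability is left.

*Proof of Theorem 3.1.* Put $a:=\max\{\mu_n,1/e\}$. The claimed value is $-a\ln a$.

**Lower bound.** For $t\in(0,1]$, a Receiver with the monotonic utility $w^t:=(-t,\dots,-t,1-t)$ adopts exactly when $p_n\ge t$. A Sender who knows $t$ can persuade him with probability $y:=\min\{1,\mu_n/t\}$. Indeed, by (2) she may send a signal with probability $y\,q_i^y/\mu_i$ in each state $i$, and its posterior satisfies $q^y_n=\min\{1,\mu_n/y\}\ge t$. Hence every scheme $\pi$ satisfies
$$\mathrm{Reg}(\pi)\ \ge\ \min\{1,\mu_n/t\}-\Pr[p_n\ge t].$$
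Integrate over $0<t\le\mu_n/a$, noting that $\mu_n\le\mu_n/a\le1$. Since $\int_0^1\Pr[p_n\ge t]\,dt=\mathbb E[p_n]=\mu_n$, we get
$$\frac{\mu_n}{a}\,\mathrm{Reg}(\pi)\ \ge\ (\mu_n-\mu_n\ln a)-\mu_n .$$
Thus $\mathrm{Reg}(\pi)\ge-a\ln a$.

**Upper bound.** Let $\hat\pi$ be the following scheme.

> In state $i$, send a number $y\in[a,1]$ with density $q^y_i/\mu_i$. With the remaining probability, announce "the state is $i$".

By (2), the remaining probability is at least $1-\int_a^1 dy/y=1+\ln a\ge0$, so the scheme is well defined. The signal $y$ has overall density $1$ and posterior $q^y$.

Fix a monotonic $w$ and any competing scheme, with adoption probability $v$. We must show that $u(\hat\pi,w)\ge v+a\ln a$. This is trivial for $v=0$, so assume $v>0$.

Let $q$ be the distribution of the state conditional on adoption under the competing scheme. It is an average of posteriors at which Receiver adopts, so $w\cdot q\ge0$, and in particular $w_n\ge0$. Moreover, $vq_i\le\mu_i$ for all $i$. For $0<y\le v$, each tail sum of $q$ is therefore at most the corresponding tail sum in (1), and
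$$w\cdot q^y=w\cdot q+\sum_{i=2}^n(w_i-w_{i-1})\sum_{j\ge i}(q^y_j-q_j)\ \ge\ 0. \tag{3}$$

So under $\hat\pi$, Receiver adopts after every number $y\le v$. These signals have total probability $\max\{v-a,0\}$. He also adopts when state $n$ is announced. Consequently,
$$u(\hat\pi,w)\ \ge\ (v-a)+\mu_n(1+\ln a)\ =\ v+a\ln a, \tag{4}$$
where the equality holds because $\mu_n=a$ or $1+\ln a=0$. ∎

The proof explains the two regimes. Keeping the cutoffs in $(0,1]$ requires $a\ge\mu_n$, and the bound on Sender's remaining probability requires $a\ge1/e$. For any $a\le1$ meeting both requirements, the two resulting bounds differ by $(a-\mu_n)(1+\ln a)$. They agree as soon as either requirement binds.

**Remark 3.2.** The argument also shows that the scheme of [2] is optimal. That scheme draws $y$ with density $1/y$ on $[a,1]$ and an atom of weight $1+\ln a$ at $\mu_n$. It then reports $y$ and whether the state lies in the top mass $y$. Its high signals induce $q^y$ with density $1$, and certainty of state $n$ with probability $\mu_n(1+\ln a)$, so (4) applies unchanged. The optimal adversary of [2] corresponds to our uniform cutoff, with all values below $\mu_n$ rounded up to $\mu_n$.

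## 4 Adversarial Approximation

One may compare the two Senders by a ratio instead of a difference. Let $\mathrm{Apr}(\pi)$ be the infimum of $u(\pi,w)/u^*(w)$ over monotonic $w$, reading $0/0$ as $1$. Let $\mathrm{Apr}_{\mathrm{MON}}:=\sup_\pi\mathrm{Apr}(\pi)$.

**Theorem 4.1** ([2, Theorem 4.2]). *Let $n\ge1$ and let $\mu$ be any prior. Then*
$$\mathrm{Apr}_{\mathrm{MON}}=\frac1{1+\ln(1/\mu_n)}.$$

*Proof idea of Theorem 4.1.* Repeat the preceding proof with $a=\mu_n$, and multiply the density of the numerical signals by the claimed ratio. Appendix A gives the details.

## 5 Conclusions and Future Work

The regret formula rests on two facts. The posterior probability of the highest state has mean $\mu_n$, and $q^y$ stochastically dominates every posterior that can be induced with probability at least $y$.

The second fact uses the total order on the states. It has no direct analogue for the arbitrary and multidimensional utilities also studied in [2], which we have not treated. It would be interesting to find an equally direct way to compute the regret when Sender knows only a partial order.

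## A Proof of Theorem 4.1

Put $\beta:=1/(1+\ln(1/\mu_n))$. We showed in Section 3 that $u^*(w^t)\ge\min\{1,\mu_n/t\}$. Hence every scheme $\pi$ satisfies
$$\Pr[p_n\ge t]\ \ge\ \mathrm{Apr}(\pi)\min\{1,\mu_n/t\}.$$
Integrating over $0<t\le1$ gives $\mu_n\ge\mathrm{Apr}(\pi)\,\mu_n/\beta$, so $\mathrm{Apr}(\pi)\le\beta$.

Conversely, in state $i$ let Sender send $y\in[\mu_n,1]$ with density $\beta q^y_i/\mu_i$, and otherwise announce the state. By (2), the probability left for the announcement is at least $1-\beta\ln(1/\mu_n)=\beta$. The signal $y$ has overall density $\beta$ and posterior $q^y$.

Suppose that some scheme persuades a monotonic Receiver with probability $v>0$. As in Section 3, we have $w_n\ge0$, and (3) holds for all $0<y\le v$. Our scheme therefore persuades him with probability at least $\beta(v-\mu_n)+\beta\mu_n=\beta v$. ∎
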